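\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{counterexample}[thm]{Counterexample}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\HF}{H\underline{\mathbb{F}_2}}
\newcommand{\hq}{/\!\!/}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Nh}{\widehat{N}}
\newcommand{\Sh}{\widehat{S}}

\begin{document}

\title[Freeness theorem for classifying spaces]{The freeness theorem for equivariant cohomology of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every compact Lie group $\Pi$, the $RO(C_2)$-graded Bredon cohomology of the equivariant classifying space $B_{C_2}\Pi$, with constant $\underline{\F}$-coefficients, is a free module and a finitely presented algebra over the cohomology of a point. The bidegrees of the generators are determined by restriction to the centralizers of involutions. The proof uses no representation cells. It also applies to arithmetic groups and mapping class groups, and it gives an exact criterion for freeness of homotopy quotients with an involution. We compute the rings of equivariant characteristic classes for all $SO(n)$ and for $G_2$.
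\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $C_2$ is the group with two elements and Bredon cohomology has constant $\underline{\F}$-coefficients. This paper is about the spaces $B_{C_2}\Pi$ that classify $C_2$-equivariant principal $\Pi$-bundles. The $RO(C_2)$-graded cohomology of $B_{C_2}\Pi$ is the ring of equivariant characteristic classes. Our main result, Theorem \ref{main}, says that this ring is a free module over the cohomology $\Mt$ of a point for \emph{every} compact Lie group $\Pi$.

We then prove an equivariant form of Venkov's finite generation theorem. If $\Pi$ embeds in $O(n)$, the ring is a finite module over $\Mt[c_1,\dots,c_n]$, with $c_i$ in bidegree $(2i,i)$, and it is a finitely presented $\Mt$-algebra (Theorem \ref{fg}). Both theorems also hold for arithmetic groups and mapping class groups. More generally, they hold for a homotopy quotient of a finite complex, equipped with an involution, whenever its Borel cohomology surjects onto its singular cohomology. This condition is also necessary for freeness.

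Freeness is far from automatic: it fails already for a sphere with the antipodal action. The usual way to establish it is Kronholm's theorem on finite $\mathrm{Rep}(C_2)$-complexes \cite{K}, whose proof was corrected and extended to finite type by Hogle and May \cite{HM}. Kronholm was motivated by characteristic classes, and Dugger \cite{D} combined the theorem with Schubert cells to compute the cohomology of $B_{C_2}O(n)$. With Burnside coefficients there are related results of Lewis \cite{L} for $U(1)$, Ferland and Lewis \cite{FL} for $U(n)$, and Chonoles \cite{C} for $SU(2)$. The case $O(1)$ was recently computed in a larger grading \cite{BLMPT}. These results rest on explicit decompositions into representation cells. We know of no such decomposition for a general group.

For a finite complex, May's structure theorem \cite{CM} implies that Bredon cohomology is free exactly when Borel cohomology is free over $H^*(BC_2)$; see \cite{dSFO}. The Borel construction on $B_{C_2}\Pi$ is $B\Pi\times BC_2$, so our theorem may appear to follow at once. However, that criterion is false for infinite complexes (Counterexample \ref{counter}). It depends on the localization theorem, which fails even for $B_{C_2}O(1)$. We replace localization by an interpolation property: every class on the fixed set can be matched, through any given degree, by a Borel class.

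That interpolation is the missing condition follows from the splitting theorem of Dugger, Hazel, and May \cite{DHM}. Our comparison of Borel and fixed-set data is in the spirit of a remark of Wilson recorded in their introduction. To verify the condition, we show that the cohomology of the fixed set is obtained from Borel cohomology by a completion. This statement is a relative of results of Duflot \cite{Df2} and Lannes \cite{La}, and we prove it by Quillen's descent to elementary abelian groups \cite{Q}. Finite generation needs a further argument, because it concerns the intersections of an increasing filtration with a decreasing one.

The proof reduces the location of each generator to finite linear algebra. It also determines the ring structure modulo the square-zero ideal generated by the bottom cone of $\Mt$. We do not resolve this last ambiguity in general, but in our examples it disappears for degree reasons. We recover Dugger's theorem in a few lines, and we obtain the full rings for all $SO(n)$ and for the exceptional group $G_2$.

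\subsection{Organization} Section \ref{prelim} fixes notation and Section \ref{tools} collects tools. Section \ref{criterion} gives a criterion for freeness of infinite complexes. Section \ref{completion} proves the completion result. Section \ref{main section} contains the freeness and finite generation theorems. In Section \ref{generators} we locate the free generators and carry out the computations.

\section{Preliminaries}\label{prelim}

We grade as in \cite{HM}. The sphere $S^{p,q}$ compactifies the $p$-dimensional representation with $q$ sign summands. A class in $H^{p,q}(X)$ has topological dimension $p$, weight $q$, and fixed-set dimension $p-q$. We write $S^{\infty,\infty}=\bigcup_q S^{q,q}$, and $S^n_a$ for the antipodal sphere, $0\le n\le\infty$. Singly graded cohomology is singular cohomology with $\F$-coefficients, and $H^*_\Gamma(Z)=H^*(Z_{h\Gamma})$ is Borel cohomology. Equivariant spaces are replaced by equivariant CW complexes when necessary.

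The cohomology of a point is $\Mt=\F[\rho,\tau]\oplus\Mt^-$, where $|\rho|=(1,1)$ and $|\tau|=(0,1)$. The bottom cone $\Mt^-$ is an ideal of square zero. It has a basis of classes $\theta/\rho^i\tau^j$ in bidegrees $(-i,-2-i-j)$, for $i,j\ge0$, each killed by a power of $\rho$ and by a power of $\tau$.

\begin{defn}
A $C_2$-space $X$ has \textbf{finite type} if $H^i(X)$ and $H^i(X^{C_2})$ are finite dimensional for all $i$.
\end{defn}

Write $H^*(BC_2)=\F[u]$. For a $C_2$-space $X$ put
\[
M=H^*_{C_2}(X),\qquad N=H^*(X^{C_2}),\qquad \Nh=\prod_j N^j .
\]
We write $M(X)$, $N(X)$, and so on when the space is not clear. Restriction to the fixed set is a ring map $r\colon M\to N[u]$. Setting $u=1$ gives a map of ungraded rings
\[
\varphi\colon V\to\Nh,\qquad V=M/(u-1)=\operatorname{colim}\big(M^0\xrightarrow{u}M^1\xrightarrow{u}\cdots\big).
\]
The colimit description shows that setting $u=1$ is exact on graded modules. We say $\varphi$ has \textbf{dense image} if $V\to\Nh/\Nh^{\ge f}$ is onto for every $f$.

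\begin{defn}
Let $F_p\subseteq V$ be the image of $M^p$, and let $W^f=\varphi^{-1}(\Nh^{\ge f})$ for $f\in\mathbb Z$. The \textbf{Rees algebra} of $X$ is the bigraded ring $R(X)$ with
\[
R^{p,q}(X)=F_p\cap W^{p-q}.
\]
It is an $\F[\rho,\tau]$-algebra, with $\rho$ and $\tau$ acting by the inclusions.
\end{defn}

By the Gysin sequence, $u$ acts injectively on $M$ if and only if $M\to H^*(X)$ is onto. In that case $F_p=M^p$ and $F_p/F_{p-1}=H^p(X)$.

Now let $\Gamma$ be a compact Lie group and let $\varepsilon\colon\Gamma\to C_2$ be a surjection with kernel $\Pi$. Let $E$ be a $\Gamma$-CW complex on which $\Pi$ acts freely, with $E^K$ contractible whenever $K\cap\Pi=1$. It is unique up to $\Gamma$-homotopy equivalence.

\begin{defn}
The \textbf{homotopy quotient} of a $\Gamma$-space $Z$ is the $C_2$-space $Z\hq\Pi=(Z\times E)/\Pi$. For $\Gamma=\Pi\times C_2$, the \textbf{equivariant classifying space} is $B_{C_2}\Pi=\pt\hq\Pi$.
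\end{defn}

The same definition applies to discrete groups. The underlying space of $Z\hq\Pi$ is $Z_{h\Pi}$ and its Borel construction is $Z_{h\Gamma}$. Its fixed set is
\begin{equation}\label{fixed}
(Z\hq\Pi)^{C_2}=\coprod_{t}(Z^t)_{hC(t)},
\end{equation}
where $t$ runs over the $\Pi$-conjugacy classes of involutions in $\Gamma\smallsetminus\Pi$ and $C(t)$ is the centralizer of $t$ in $\Pi$; see \cite{LM}. The map $r$ is induced by the multiplications $C(t)\times\langle t\rangle\to\Gamma$. If $\Gamma$ is a closed subgroup of a compact Lie group $\Gamma'$ to which $\varepsilon$ extends, with kernel $\Pi'$, then
\begin{equation}\label{induce}
(\Gamma'\times_\Gamma Z)\hq\Pi'\simeq Z\hq\Pi,
\end{equation}
because the space $E$ for $\Gamma'$ also serves for $\Gamma$.

For $B_{C_2}\Pi$ these data are classical. We have $V=H^*(B\Pi)$, and $F_p$ consists of the inhomogeneous classes of degree at most $p$. The map $\varphi$ has one component for each conjugacy class of $t\in\Pi$ with $t^2=1$, namely restriction along $C(t)\times C_2\to\Pi$ followed by $u\mapsto1$.

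\section{Computational tools}\label{tools}

Our first tool is the topological case of the splitting theorem for bounded below complexes in \cite{DHM}. This case has a short proof, which we include.

\begin{thm}[Splitting theorem]\label{split}
If $X$ has finite type, there is an equivalence of $\HF$-modules $\HF\wedge X_+\simeq\bigvee_i\HF\wedge Z_i$, where each $Z_i$ is one of
\[
S^{p,q}\quad(0\le q\le p),\qquad \Sigma^m(S^n_a)_+\quad(0\le n\le\infty),\qquad \Sigma^fS^{\infty,\infty}.
\]
Only finitely many $Z_i$ have their bottom cell in any given dimension. The number of $Z_i$ of the form $S^{f+q,q}$ or $\Sigma^fS^{\infty,\infty}$ is $\dim N^f$.
\end{thm}

\begin{proof}
The homotopy category of $\HF$-modules is the derived category of $\underline{\F}$-modules, and $\HF\wedge X_+$ corresponds to the fixed point Mackey functor of the cellular chain complex $C_*(X)$; see \cite{SS,DHM}. It is therefore enough to split $C_*(X)$ up to chain homotopy over $\Lambda=\F[C_2]=\F[\nu]/(\nu^2)$.

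The subcomplex $C_*(X^{C_2})$ is a summand in each degree, and it is equivalent to $T=H_*(X^{C_2})$ with zero differential. The quotient is a bounded below free complex. It is equivalent to a minimal one $\Lambda\otimes U$, where $U$ is the Borel homology of the pair $(X,X^{C_2})$. Thus we may replace $C_*(X)$ by the degreewise finite complex $T\oplus(\Lambda\otimes U)$, with
\[
dT=0,\qquad d(1\otimes x)=\nu\otimes\alpha(x)+\beta(x)
\]
for linear maps $\alpha\colon U_n\to U_{n-1}$ and $\beta\colon U_n\to T_{n-1}$.

Let $K=\ker\beta$. The zigzag
\[
U_0\xleftarrow{\alpha}K_1\hookrightarrow U_1\xleftarrow{\alpha}K_2\hookrightarrow U_2\xleftarrow{\alpha}\cdots
\]
is a direct sum of interval modules \cite{Bt}. So $U$ has a basis containing a basis of $K$, such that $\alpha$ sends each basis element of $K$ to a basis element or to zero, and never sends two to the same basis element. For the basis elements $x\notin K$, the fixed cycles $d(1\otimes x)$ have independent components in $T$. Adjoin elements of $T$ to these cycles to get a basis of a new complement to $\Lambda\otimes U$. The complex is now a sum of finite or infinite strands
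\[
\cdots\xrightarrow{\nu}\Lambda\xrightarrow{\nu}\Lambda
\qquad\text{and}\qquad
\cdots\xrightarrow{\nu}\Lambda\to\F .
\]
These are the reduced chain complexes of the listed spaces.
\end{proof}

The class $\tau$ acts invertibly on the cohomology of a free $C_2$-space. Using it to identify $H^{p,q}(X\times EC_2)$ with $M^p$, we get multiplicative maps $H^{p,q}(X)\to M^p$ that send $\tau$ to $1$, $\rho$ to $u$, and $\Mt^-$ to zero.

\begin{lemma}\label{image}
A class $x\in M^p$ lifts to $H^{p,q}(X)$ if and only if $r(x)\in N^{\ge p-q}[u]$. In particular there is a natural surjection of rings $H^{*,*}(X)\to R(X)$.
\end{lemma}

\begin{proof}
Compare the long exact sequences of $(X,X^{C_2})$ in Bredon and Borel cohomology. The relative terms agree, since the relative cells are free. A diagram chase shows that $x$ lifts if and only if $r(x)$ lifts to $H^{p,q}(X^{C_2})=(N\otimes\Mt)^{p,q}$. The image of that group is $\bigoplus_{0\le i\le q}N^{p-i}u^i$.
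\end{proof}

We will often work modulo the bottom cone, which is justified by the next lemma.

\begin{lemma}\label{nak}
Let $B$ be a module over an $\Mt$-algebra. Elements that generate $B/\Mt^-B$ generate $B$. A map of $\Mt$-modules with free target is an isomorphism if it is one modulo $\Mt^-$.
\end{lemma}

\begin{proof}
A module $B'$ with $B'=\Mt^-B'$ is zero, because $(\Mt^-)^2=0$. Apply this to the cokernel in both statements. In the second, apply it also to the kernel, which is then a direct summand.
\end{proof}

\begin{example}\label{O1}
Let $X=B_{C_2}O(1)$. Then $V=\F[x]$ and $\Nh=\F[[x]]\times\F[[x]]$, and $\varphi$ sends a polynomial to its Taylor expansions at $0$ and $1$. The image is dense by the Chinese remainder theorem, and $W^f$ is the ideal generated by $(x^2+x)^f$. Taking $a=x$ in bidegree $(1,1)$ and $b=x^2+x$ in bidegree $(2,1)$, we find
\[
R(X)=\F[\rho,\tau,a,b]/(a^2+\rho a+\tau b).
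\]
This is the known cohomology ring modulo its bottom cone; see \cite{D}.
\end{example}

\begin{counterexample}\label{counter}
The space $S^{\infty,\infty}$ has finite type and Borel cohomology $\F[u]$, and $r$ is injective. Here $\varphi$ is the diagonal $\F\to\F\times\F$, whose image is not dense. Theorem \ref{crit} shows that its Bredon cohomology is not free.
\end{counterexample}

\section{A criterion for freeness}\label{criterion}

We now determine when only representation spheres occur in the splitting theorem. First we observe that Steenrod operations produce many elements in the closure of $\varphi(V)$. The use of these operations to recover the fixed set from Borel cohomology is due to Dwyer and Wilkerson \cite{DW}.

\begin{lemma}\label{steenrod}
If $x\in M^p$ and $r(x)=\sum_jx_ju^{p-j}$, then each $x_j\in N^j$ lies in the closure of $\varphi(V)$.
\end{lemma}

\begin{proof}
Fix $m\ge1$. In the Milnor basis \cite{Mi}, let $\Theta=\sum_i\xi^i\,\mathrm{Sq}(0,\dots,0,i)$, where $i$ is in position $m$ and $\xi$ is a variable. This operation is multiplicative, its $i$-th term has degree $i(2^m-1)$, and $\Theta u=u+\xi u^{2^m}$. Therefore
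\[
\varphi(\Theta x)\equiv\sum_jx_j(1+\xi)^{p-j}\pmod{\Nh^{\ge2^m-1}[\xi]}.
\]
Expand the polynomial $\Theta x\in V[\xi]$ in powers of $1+\xi$. The coefficient of $(1+\xi)^{p-j}$ maps to $x_j$ modulo $\Nh^{\ge2^m-1}$, and $m$ is arbitrary.
\end{proof}

\begin{thm}\label{crit}
For a $C_2$-space $X$ of finite type, the following are equivalent:
\begin{enumerate}
\item[$(a)$] $H^{*,*}(X)$ is a free $\Mt$-module;
\item[$(b)$] every $Z_i$ in Theorem \ref{split} is a representation sphere;
\item[$(c)$] $r$ is injective and $\varphi$ has dense image;
\item[$(d)$] $r$ is injective and the coefficients of the polynomials $r(x)$ generate $N$ as an algebra.
\end{enumerate}
When they hold, $H^{*,*}(X)/\Mt^-H^{*,*}(X)\cong R(X)$ as rings.
\end{thm}

\begin{proof}
A space whose cells all have dimension greater than $\max(p,p-q)$ has no reduced cohomology in bidegree $(p,q)$. So $H^{*,*}(X)=\bigoplus_i\tilde H^{*,*}(Z_i)$, and $(b)$ implies $(a)$.

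For the converse, $\tau$ acts invertibly on the nonzero module $H^{*,*}(S^n_a)$. Likewise $\rho$ acts invertibly on $\tilde H^{*,*}(S^{\infty,\infty})$, which is nonzero because $\Mt\to H^{*,*}(EC_2)$ is not an isomorphism. In a free module, an element that is infinitely divisible by $\rho$ or $\tau$ lies in the bottom cones, and so is torsion. Hence neither module embeds in a free one.

Next we compare $(b)$ and $(c)$. An equivalence of $\HF$-modules respects the maps $H^{p,q}(X)\to M^p$. By Lemma \ref{image}, the images of these maps determine the filtration $W$, and the image for $q=-1$ is $\ker r$. We can therefore compute both one summand at a time.
\begin{itemize}
\item The Borel cohomology of $S^{p,q}$ is free on a class restricting to $u^q$ times the generator of $\tilde H^{p-q}(S^{p-q})$. It contributes nothing to $\ker r$, and one dimension to $W^{p-q}/W^{p-q+1}$.
\item An antipodal sphere contributes a nonzero module to $\ker r$, and nothing to any $W^f/W^{f+1}$.
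\item The space $\Sigma^fS^{\infty,\infty}$ contributes nothing to $M$.
\end{itemize}
Thus $r$ is injective exactly when there are no antipodal spheres. The map $\varphi$ has dense image exactly when all the injections $W^f/W^{f+1}\to N^f$ are onto. By the count in Theorem \ref{split}, this happens exactly when no $\Sigma^fS^{\infty,\infty}$ occurs.

Clearly $(c)$ implies $(d)$. The converse follows from Lemma \ref{steenrod}, since the closure of $\varphi(V)$ is a subalgebra. Finally, on each representation sphere the kernel of the surjection in Lemma \ref{image} is the bottom cone.
\end{proof}

Condition $(d)$ links freeness to Lannes' functor $T$.

\begin{cor}
Suppose $Y$ and $\mathrm{Map}(BC_2,Y)$ have degreewise finite cohomology, and the natural map $TH^*(Y)\to H^*(\mathrm{Map}(BC_2,Y))$ of \cite{La} is onto. Then $X=\mathrm{Map}(EC_2,Y)$ has free Bredon cohomology.
\end{cor}

\begin{proof}
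The inclusion of the constant maps $Y\to X$ is an underlying equivalence that factors through $X^{C_2}=\mathrm{Map}(BC_2,Y)$. So $r$ is injective. The evaluation map $X^{C_2}\times BC_2\to Y$ extends over $X_{hC_2}$, so the classes pulled back along it lie in the image of $r$. The hypothesis says that their coefficients span $N$.
\end{proof}

\section{Completing Borel cohomology}\label{completion}

In this section we prove that $\varphi$ has dense image for a homotopy quotient $X=Z\hq\Pi$ of a finite $\Gamma$-CW complex. We prove a more precise statement, which will also give finite generation.

Let $L=U(n)\rtimes\langle\kappa\rangle$, where $\kappa$ is complex conjugation. Choose a representation $\Gamma\to O(n)$ that is faithful on $\Pi$. Together with $\varepsilon$, it embeds $\Gamma$ in $O(n)\times\langle\kappa\rangle\subseteq L$. By \eqref{induce} we may assume that $\Gamma=L$ and $\Pi=U(n)$.

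Let $D\subseteq O(n)$ be the diagonal subgroup and let $A=D\times\langle\kappa\rangle$, so that $H^*(BA)=\F[u,x_1,\dots,x_n]$. The total Stiefel--Whitney class of the real $L$-representation $\mathbb C^n$ restricts on $A$ to $\prod_j(1+u+x_j^2+ux_j)$. A triangular change of variables over $\F[u]$ turns its even components into classes $c_i\in H^{2i}(BL)$ with
\[
c_i|_A=e_i(x_1^2+ux_1,\dots,x_n^2+ux_n),
\]
where $e_i$ is the elementary symmetric polynomial. On $U(n)$ they restrict to the mod $2$ Chern classes. By the Leray--Hirsch theorem, $H^*(BL)=\F[u,c_1,\dots,c_n]$.

Put $S=V(\pt\hq U(n))=\F[c_1,\dots,c_n]$. We grade $S$ by $\deg c_i=i$ and write $\Sh$ for its completion. The involutions in $L\smallsetminus U(n)$ are real structures on $\mathbb C^n$, so they are all conjugate to $\kappa$. By \eqref{fixed}, the fixed set of $Z\hq U(n)$ is $(Z^\kappa)_{hO(n)}$. For $Z=\pt$ we have
\[
\varphi(c_i)=w_i+\text{terms of higher degree}.
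\]
So $\varphi$ identifies $\Sh$ with $\F[[w_1,\dots,w_n]]$, respecting the filtrations by degree. For any $Z$, this makes $\Nh$ an $\Sh$-module, and $\varphi$ extends to a natural map
\[
\Phi_X\colon\Sh\otimes_SV(X)\to\Nh(X).
\]

\begin{defn}
An $S$-module is \textbf{subgraded} if it has a finite filtration whose quotients embed, as ungraded modules, in finitely generated graded $S$-modules.
\end{defn}

Submodules of subgraded modules are subgraded. We will show that $\Phi_X$ is an isomorphism and $V(X)$ is subgraded. We begin with $A$-spaces $Z$, using $Z\hq D=(L\times_AZ)\hq U(n)$.

\begin{lemma}\label{orbit}
Let $X=(A/K)\hq D$. Then $\Phi_X$ is an isomorphism, and the $S$-module $V(X)=H^*(BK)/(u-1)$ is isomorphic to a finitely generated graded one.
\end{lemma}

\begin{proof}
If $K\subseteq D$, then $V=N=0$. Otherwise $K=K_0\times\langle t\rangle$, where $K_0=K\cap D$. Let $y_1,\dots,y_m$ be a basis of the linear forms on $K$ that vanish on $t$. Then $V=\F[y_1,\dots,y_m]$. By \eqref{fixed}, $\varphi$ takes the Taylor expansions of a polynomial at all $2^m$ points of $\F^m$.

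Set $b_i=y_i^2+y_i$. Each $x_j$ maps to $\ell_j(y)$ or $\ell_j(y)+1$ in $V$, for a linear form $\ell_j$. In both cases $x_j^2+x_j$ maps to $\ell_j(b)$. So $S$ acts through the homomorphism
\[
S\to\F[b_1,\dots,b_m],\qquad c_i\mapsto e_i(\ell_1(b),\dots,\ell_n(b)),
\]
which is graded if $\deg b_i=1$. It is finite, because the $\ell_j$ span all linear forms and each $\ell_j(b)$ is integral over $S$. Since $V$ is free over $\F[b]$ on the squarefree monomials in the $y_i$, the second claim follows.

Finiteness also shows that $\Sh\otimes_SV$ is the completion of $V$ at $(b_1,\dots,b_m)$. This ideal is the product of the maximal ideals of the points of $\F^m$. The Chinese remainder theorem gives the first claim.
\end{proof}

The next proof uses the classical description of associated primes in Borel cohomology; compare \cite{Df1}. We include the argument.

\begin{lemma}\label{abelian}
Let $X=Z\hq D$ for a finite $A$-CW complex $Z$. Then $\Phi_X$ is an isomorphism and $V(X)$ is subgraded.
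\end{lemma}

\begin{proof}
The source and target of $\Phi$ are defined for pairs. Each takes a pair to an exact triangle, because setting $u=1$, tensoring with the flat module $\Sh$, and taking products are exact. The map $\Phi$ commutes with the connecting maps. So the first claim follows from Lemma \ref{orbit} by induction on cells.

Write $H_K=H^*(BK)$, and let $\mathfrak p\subseteq H_A$ be an associated prime of $H_A^*(Z)$. Let $K\subseteq A$ be the common kernel of the linear forms in $\mathfrak p$. The cohomology of an orbit not fixed by $K$ is killed by a linear form outside $\mathfrak p$. Hence $H_A^*(Z)_{\mathfrak p}\cong H_A^*(Z^K)_{\mathfrak p}$, and $\mathfrak p$ is associated to
\[
H^*_A(Z^K)=H^*_{A/K}(Z^K)\otimes_{H_{A/K}}H_A .
\]
This is a polynomial extension of a module, so $\mathfrak p$ is generated by $\mathfrak p\cap H_{A/K}$. That ideal contains every linear form on $A/K$. We conclude that $\mathfrak p=\ker(H_A\to H_K)$.

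Now let $B\ne0$ be any finitely generated graded $H_A$-module whose associated primes have this form. Choose $\mathfrak p$ maximal among them, and let $B'\ne0$ be the submodule killed by $\mathfrak p$. It is torsion-free over $H_A/\mathfrak p=H_K$, so it embeds in a finitely generated graded free $H_K$-module. Multiplication by generators of $\mathfrak p$ embeds $B/B'$ in a finite sum of shifts of $B$. So we may repeat the construction with $B/B'$, and the process stops because $B$ is Noetherian. Take $B=H^*_A(Z)$, set $u=1$, and apply Lemma \ref{orbit}.
\end{proof}

\begin{prop}\label{complete}
Let $X=Z\hq\Pi$ for a finite $\Gamma$-CW complex $Z$. Then:
\begin{enumerate}
\item[$(a)$] $M$ is finitely generated over $\F[u,c_1,\dots,c_n]$, $N$ is finitely generated over $\F[w_1,\dots,w_n]$, and $X$ has finite type;
\item[$(b)$] $\Phi_X$ is an isomorphism and $V$ is subgraded;
\item[$(c)$] $\varphi$ is injective and has dense image;
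\item[$(d)$] there is a $d$ such that $W^f\subseteq S_{\ge f-d}V$ for all $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $\Gamma=L$. The orbits of $L$ are compact smooth $A$-manifolds, so $Z$ is $A$-homotopy equivalent to a finite $A$-CW complex \cite{I}. Thus Lemma \ref{abelian} applies to
\[
X'=Z\hq D=(Z\times L/A)\hq U(n)\qquad\text{and}\qquad X_0=\pt\hq D .
\]
The map $X'\to X$ is pulled back from $X_0\to\pt\hq U(n)$. On Borel constructions, the latter is the bundle $BA\to BL$ with fiber $U(n)/D$. On fixed sets, it is the union of $2^n$ copies of the bundle $BD\to BO(n)$ with fiber $O(n)/D$. Indeed, each involution in $D\kappa$ is conjugate to $\kappa$ by a diagonal matrix, which commutes with $D$.

The cohomology of $BD$ surjects onto that of $U(n)/D$, as in \cite[\S6]{Q}, and onto that of the real flag manifold $O(n)/D$. The Leray--Hirsch theorem gives
\[
M(X')=M(X)\otimes_{H^*(BL)}M(X_0),\qquad
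N(X')=N(X)\otimes_{H^*(BO(n))}N(X_0),
\]
where the second factors are free of finite positive rank. By induction on $A$-cells, $M(X')$ and $N(X')$ are finitely generated over $H^*(BL)$ and $H^*(BO(n))$. So are their summands $M(X)$ and $N(X)$. The Gysin sequence then shows that $H^*(X)$ is degreewise finite, which proves $(a)$.

The same formulas show that $V(X)$ embeds in $V(X')$ and that $\Phi_{X'}=\Phi_X\otimes_{\Sh}\Phi_{X_0}$. The map $\Phi_{X_0}$ is an isomorphism of nonzero free $\Sh$-modules. Hence the isomorphism $\Phi_{X'}$ is a direct sum of copies of $\Phi_X$, and $(b)$ follows.

The map $B\to\Sh\otimes_SB$ is injective for a finitely generated graded module $B$. This property passes to submodules and, by flatness, to extensions. So it holds for $V$, and $\varphi$ is injective. Part $(b)$ also gives
\[
V/S_{\ge f}V\cong\Nh/S_{\ge f}\Nh .
\]
Since $S_{\ge f}\Nh\subseteq\Nh^{\ge f}$, the image of $\varphi$ is dense. If $N$ is generated in degrees at most $d$, then $\Nh^{\ge f}\subseteq S_{\ge f-d}\Nh$, and the same isomorphism gives $(d)$.
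\end{proof}

\section{Freeness theorem}\label{main section}

The main theorem now follows by combining the last two sections.

\begin{thm}[Freeness theorem]\label{main}
For every compact Lie group $\Pi$, the cohomology $H^{*,*}(B_{C_2}\Pi)$ is a free $\Mt$-module.

More generally, let $\Pi$ be the kernel of a surjection $\Gamma\to C_2$ of compact Lie groups, and let $Z$ be a finite $\Gamma$-CW complex. Then $H^{*,*}(Z\hq\Pi)$ is free if and only if $H^*_\Gamma(Z)\to H^*_\Pi(Z)$ is onto. In that case $\HF\wedge(Z\hq\Pi)_+$ is a wedge of modules $\HF\wedge S^{p,q}$.
\end{thm}

\begin{proof}
By Proposition \ref{complete}, the space $Z\hq\Pi$ has finite type and $\varphi$ has dense image. So Theorem \ref{crit} reduces both freeness and the splitting to the injectivity of $r$. Since $\varphi$ is injective, $\ker r$ is the $u$-power torsion in $M$. This vanishes exactly when $M=H^*_\Gamma(Z)$ surjects onto $H^*_\Pi(Z)$. For the classifying space, the map in question is the surjection $H^*(B\Pi)[u]\to H^*(B\Pi)$.
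\end{proof}

\begin{remark}
The case $\Pi=1$ contains Kronholm's theorem. For a finite $\mathrm{Rep}(C_2)$-complex, the skeletal spectral sequence for Borel cohomology is generated over $\F[u]$ by its bottom row, so it collapses at $E_2$ and the surjectivity condition holds. On the other hand, $C_2$ cannot be replaced by an arbitrary finite group: Georgakopoulos \cite{G} showed that the cohomology of $B_{C_4}O(1)$ is not even flat.
\end{remark}

\subsection{Finite generation}

We first treat the Rees algebra. Suppose an $S$-module $B$ has an increasing filtration $F$ and a decreasing filtration $W$, not necessarily exhaustive, with $c_iF_p\subseteq F_{p+2i}$ and $c_iW^f\subseteq W^{f+i}$. Let $\rho$ and $\tau$ act by the inclusions $F_p\subseteq F_{p+1}$ and $W^f\subseteq W^{f-1}$. Call the filtrations \textbf{good} if $\bigoplus_pF_p$ is finitely generated over $S[\rho]$ and $\bigoplus_fW^f$ is finitely generated over $S[\tau]$.

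\begin{lemma}\label{rees}
If $B$ is subgraded and the filtrations are good, then $R(B)=\bigoplus_{p,f}F_p\cap W^f$ is finitely generated over $S[\rho,\tau]$.
\end{lemma}

\begin{proof}
All the rings here are Noetherian. So the filtrations induced on a submodule $B'$ and on $B/B'$ are good. The sequence $0\to R(B')\to R(B)\to R(B/B')$ is exact, which reduces us to the case where $B$ lies in a finitely generated graded module $G$.

Since the filtrations are good, there is an integer $d$ with $F_p\subseteq G_{\le p/2+d}$ and $W^f\subseteq G_{\ge f-d}$ for all $p$ and $f$. Hence $R(B)$ is a submodule of
\[
\bigoplus_{p,f}\big(G_{\le p/2+d}\cap G_{\ge f-d}\big)=G\otimes\F[\rho,\tau],
\]
where $G_j\otimes1$ sits at $(p,f)=(2j-2d,\,j+d)$. This module is finitely generated over $S[\rho,\tau]$, so $R(B)$ is too.
\end{proof}

If $H^{*,*}(X)$ is free on generators in bidegrees $(p_i,q_i)$, we record them by the series
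\[
P_X(s,z)=\sum_is^{2q_i-p_i}z^{p_i-q_i}.
\]
Thus $s$ stands for bidegree $(1,1)$ and $z$ for bidegree $(2,1)$. Setting $z=s^2$ gives the Poincar\'e series of $X$, and setting $s=1$ gives that of $X^{C_2}$.

\begin{thm}\label{fg}
Let $X=Z\hq\Pi$ be as in Theorem \ref{main}, with free cohomology; for example, $X=B_{C_2}\Pi$. Let $\Gamma\to O(n)$ be faithful on $\Pi$. Then each $c_i$ lifts to $H^{2i,i}(X)$, and for any choice of lifts:
\begin{enumerate}
\item[$(a)$] $H^{*,*}(X)$ is a finitely generated module over $\Mt[c_1,\dots,c_n]$;
\item[$(b)$] $H^{*,*}(X)$ is a finitely presented $\Mt$-algebra;
\item[$(c)$] $P_X(s,z)\prod_{i=1}^n(1-z^i)$ is a Laurent polynomial. In particular, the free generators lie within a bounded distance of the line $p=2q$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $c_i\in F_{2i}\cap W^i$, it lifts by Lemma \ref{image}. The filtrations of $V$ are good by parts $(a)$ and $(d)$ of Proposition \ref{complete}, and $V$ is subgraded by part $(b)$. So $R(X)$ is finitely generated over $S[\rho,\tau]$. Theorem \ref{crit} and Lemma \ref{nak} give $(a)$.

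For $(b)$, map a polynomial $\Mt$-algebra $B$ on finitely many variables onto $H^{*,*}(X)$, with kernel $J$. The target is $\Mt$-free, so $J/\Mt^-J$ is an ideal of the Noetherian ring $B/\Mt^-B$. By Lemma \ref{nak}, $J$ is finitely generated.

Finally, $P_X$ is the Hilbert series of the finitely generated bigraded $S$-module $R(X)/(\rho,\tau)$. This gives $(c)$.
\end{proof}

The general form of the theorems lets us treat infinite discrete groups as well.

\begin{cor}
Let $\Pi$ be a virtually torsion-free discrete group whose classifying space for proper actions $\underline E\Pi$ has a cocompact model. Then $H^{*,*}(B_{C_2}\Pi)$ is a free $\Mt$-module and a finitely presented $\Mt$-algebra.
\end{cor}

\begin{proof}
Choose a torsion-free normal subgroup $\Pi_0$ with finite quotient $\bar\Pi$, and let $E$ be the universal space for $\bar\Pi\times C_2$. Let $C_2$ act trivially on $\underline E\Pi$. Finite subgroups of $\Pi$ embed in $\bar\Pi$, so $\Pi$ acts freely on $\underline E\Pi\times E$. Every subgroup of $\Pi\times C_2$ meeting $\Pi$ trivially has contractible fixed set in both factors. Hence $B_{C_2}\Pi\simeq Z\hq\bar\Pi$ for the finite complex $Z=\underline E\Pi/\Pi_0$. Its Borel cohomology is $H^*_{\bar\Pi}(Z)[u]$, so Theorems \ref{main} and \ref{fg} apply.
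\end{proof}

The hypothesis holds for arithmetic groups \cite{J} and mapping class groups \cite{Ms}.

\section{Bidegrees of free generators}\label{generators}

We now explain how to find a basis. Suppose $X$ has finite type and free cohomology, and let $0\ne v\in V$. Let $p$ be minimal with $v\in F_p$, and let $f$ be maximal with $v\in W^f$. We call the image of $v$ in $F_p/F_{p-1}=H^p(X)$ its \textbf{highest term}, the component of $\varphi(v)$ in $N^f$ its \textbf{lowest term}, and $(p,p-f)$ its \textbf{bidegree}.

\begin{thm}\label{basis}
Let $\delta(p,f)=\dim(F_p\cap W^f)$. The number of free generators of $H^{*,*}(X)$ in bidegree $(p,p-f)$ is
\[
\delta(p,f)-\delta(p-1,f)-\delta(p,f+1)+\delta(p-1,f+1).
\]
Suppose elements $v_i\in V$ have highest terms forming a basis of $H^*(X)$ and have linearly independent lowest terms. Then any lifts of the $v_i$, each in its own bidegree, form an $\Mt$-basis of $H^{*,*}(X)$.
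\end{thm}

\begin{proof}
By Theorem \ref{crit}, $R(X)$ is free over $\F[\rho,\tau]$ on the images of the free generators. So $\delta(p,f)$ counts the generators with topological dimension at most $p$ and fixed-set dimension at least $f$. This gives the formula.

Let $v_i$ have bidegree $(p_i,p_i-f_i)$. The $v_i$ with $p_i\le p$ are a basis of $F_p$. Lowest terms cannot cancel, so those that also have $f_i\ge f$ are a basis of $F_p\cap W^f$. Thus the $v_i$ are an $\F[\rho,\tau]$-basis of $R(X)$, and Lemma \ref{nak} applies.
\end{proof}

To determine products, we will use the position of the bottom cones.

\begin{remark}\label{cone}
If all free generators satisfy $2q-p\le e$, then $\Mt^-H^{*,*}(X)$ is concentrated in bidegrees with $p-q\ge2$ and $2q-p\le e-4$. Outside this region, $H^{p,q}(X)=R^{p,q}(X)$.
\end{remark}

From now on we write $V_\Pi$, $N_\Pi$, $R_\Pi$, and $P_\Pi$ for the invariants of $B_{C_2}\Pi$.

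\begin{example}\label{On}
We recover the main theorem of \cite{D}. For the diagonal group $D$, define $a_i=x_i$ and $b_i=x_i^2+x_i$ as in Example \ref{O1}. The monomials that are squarefree in the $a_i$ satisfy the hypothesis of Theorem \ref{basis}. By Remark \ref{cone}, the $a_i$ and $b_i$ lift uniquely and
\[
H^{*,*}(B_{C_2}D)=\Mt[a_1,b_1,\dots,a_n,b_n]/(a_i^2+\rho a_i+\tau b_i).
\]
The symmetric group permutes the monomial basis, so the invariants are free on the orbit sums. Since $V_{O(n)}=V_D^{\Sigma_n}$ and $N_{O(n)}\to N_D$ is injective, we have $R_{O(n)}=R_D^{\Sigma_n}$. Lemma \ref{nak} gives
\[
H^{*,*}(B_{C_2}O(n))\cong H^{*,*}(B_{C_2}D)^{\Sigma_n},\qquad
P_{O(n)}=\sum_{k=0}^n\frac{s^k}{(z)_k(z)_{n-k}},
\]
where $(z)_k=\prod_{i=1}^k(1-z^i)$.
\end{example}

Nonequivariantly, an orientation imposes the single relation $w_1=0$. Equivariantly there are more relations, involving the invariants
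\[
w_1=\sum_ia_i,\qquad c_1=\sum_ib_i,\qquad \omega=\sum_ib_i\prod_{j\ne i}a_j .
\]

\begin{thm}\label{SOn}
Let $J=(w_1,c_1)$ and $\Delta=0$ for $n$ odd. Let $J=(w_1,c_1,\omega)$ and $\Delta=\prod_{i=1}^{n/2}(1-z^{2i})^{-1}$ for $n$ even. Then
\[
H^{*,*}(B_{C_2}SO(n))\cong H^{*,*}(B_{C_2}O(n))/J
\]
as $\Mt$-algebras, and
\begin{equation}\label{series}
P_{SO(n)}=\frac{(1-z)P_{O(n)}+s^{n-1}(s^2-z)\Delta}{1+s}.
\end{equation}
\end{thm}

\begin{proof}
Put $w_n=a_1\cdots a_n$. In $V_{O(n)}$ we have $c_1=w_1^2+w_1$ and $\omega=(w_1+n)w_n$. So restriction induces a map $R_{O(n)}/J\to R_{SO(n)}$. We first find generators for its source.

Let $Q=R_{O(n)}/(\rho,\tau)=\big(\F[a_i,b_i]/(a_i^2)\big)^{\Sigma_n}$. Multiplication by $w_1$ is a differential on $Q$. This complex splits over the orbits of monomials in the $b_i$. For a monomial with stabilizer $\prod_j\Sigma_{m_j}$, the summand is the tensor product over $j$ of the complexes with basis $e_0,\dots,e_{m_j}$ and differential $e_k\mapsto(k+1)e_{k+1}$. Such a factor is acyclic if $m_j$ is odd, and has homology spanned by $e_{m_j}$ if $m_j$ is even. So $H(Q)$ has basis $w_n\mu$, where $\mu$ runs over the monomial symmetric functions in the $b_i$ with all $m_j$ even. These $\mu$ are counted by $\Delta$.

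The class $c_1$ is not a zero divisor in $Q$. It acts as zero on $H(Q)$, because $w_1\omega=c_1w_n$ in $Q$. The long exact sequence shows that $H(Q/c_1)$ has basis $w_n\mu$ and $\omega\mu$. Its series is $h=(s^n+s^{n-1}z)\Delta$, so $Q/(w_1,c_1)$ has series
\[
h+\frac{(1-z)P_{O(n)}-h}{1+s}.
\]
Factoring out the independent elements $\omega\mu$ subtracts $s^{n-1}z\Delta$ and leaves the right side of \eqref{series}. Lifting a basis of this quotient, we obtain a free $\F[\rho,\tau]$-module $B$ with generators counted by that series, and maps
\[
B\twoheadrightarrow R_{O(n)}/J\to R_{SO(n)}.
\]

We show that the composite is an isomorphism by inverting $\tau$ and $\rho$ in turn. Inverting $\tau$ in a Rees algebra replaces $F_p\cap W^f$ by $F_p$. The composite becomes onto, because $H^*(BO(n))\to H^*(BSO(n))$ is onto. At $z=s^2$, the right side of \eqref{series} is $(1-s)P_{O(n)}(s,s^2)$, which is the Poincar\'e series of $BSO(n)$. Counting dimensions, the composite becomes an isomorphism. In particular it is injective.

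Inverting $\rho$ replaces $F_p\cap W^f$ by $W^f$. Let $v\in W^f\subseteq V_{SO(n)}$, and lift it to $\tilde v\in V_{O(n)}$. On the fixed component $BO(n-k)\times BO(k)$, the class $\varphi(w_1)$ is the unit $1+w_1$ for $k$ odd, and is $w_1$ for $k$ even. It therefore generates the kernel of $\Nh_{O(n)}\to\Nh_{SO(n)}$. Thus $\varphi(\tilde v)$ is a multiple of $\varphi(w_1)$ modulo $\Nh^{\ge f}$. By density, there is a $v'$ with $\tilde v+w_1v'\in W^f$, and this element also lifts $v$. So the composite becomes onto after inverting $\rho$.

Since $R_{SO(n)}$ is torsion-free and $B$ is free, we now have
\[
B\subseteq R_{SO(n)}\subseteq B[\rho^{-1}]\cap B[\tau^{-1}]=B.
\]
This proves \eqref{series}, and it proves the isomorphism modulo $\Mt^-$. All generators satisfy $2q-p\le n$. The classes $w_1$ and $c_1$ have $p-q\le1$, and $\omega$ has $2q-p=n-1$. By Remark \ref{cone}, $J$ maps to zero in $H^{*,*}(B_{C_2}SO(n))$ itself. Lemma \ref{nak} completes the proof.
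\end{proof}

We finish with an exceptional group. Recall that $H^*(BG_2)=\F[w_4,w_6,w_7]$, where the $w_i$ are Stiefel--Whitney classes of the $7$-dimensional representation \cite{Bo}.

\begin{thm}
There is an isomorphism of algebras $H^{*,*}(B_{C_2}G_2)\cong\Mt\otimes_{\F[\rho,\tau]}R_{G_2}$, and
\[
P_{G_2}=\frac{1+s(z^3+z^5+z^6)+s^2(z^2+z^4+z^8)+s^3z^7+s^4(1-z^7)}{(1-z^4)(1-z^6)(1-z^7)}.
\]
\end{thm}

\begin{proof}
There is one conjugacy class of involutions $t$, with centralizer $SO(4)$. The $7$-dimensional representation restricts to $\mathbb R^4\oplus\Lambda^2_+\mathbb R^4$, and $t=-1\in SO(4)$. Thus $N=\F[w_4,w_6,w_7]\times\F[v_2,v_3,v_4]$, where $v_i=w_i(\mathbb R^4)$. The first component of $\varphi$ is the inclusion.

To find the second component $\varphi_t$, let $g(\xi)=\xi^4+v_2\xi^2+v_3\xi$ and $\eta=1+v_2+v_3+v_4$. The Stiefel--Whitney roots of $\mathbb R^4$ are the roots of $g+v_4$. Those of $\mathbb R\oplus\Lambda^2_+\mathbb R^4$ are their differences, which are the roots of the additive polynomial $g$. The map $\varphi_t$ adds $1$ to the first four roots. It therefore sends $\xi^8+w_4\xi^4+w_6\xi^2+w_7\xi$ to $g(g+\eta)$, so that
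\[
\varphi_t(w_4)=\eta+v_2^2,\qquad\varphi_t(w_6)=v_2\eta+v_3^2,\qquad\varphi_t(w_7)=v_3\eta .
\]
Put $y=1+w_4$. Then $\varphi_t(y)$ begins with $v_2$ and $\varphi_t(y+w_6)$ begins with $v_3$, which gives the following table.
\[
\begin{array}{llll}
\text{element}&\text{highest term}&\text{lowest term}&\text{bidegree}\\ \hline
1&1&(1,1)&(0,0)\\
y&w_4&(1,0)&(4,4)\\
w_6&w_6&(0,v_2)&(6,4)\\
w_7&w_7&(0,v_3)&(7,4)\\
yw_6&w_4w_6&(0,v_2^2)&(10,6)\\
yw_7&w_4w_7&(0,v_2v_3)&(11,6)\\
(y+w_6)w_7&w_6w_7&(0,v_3^2)&(13,7)\\
y(y+w_6)w_7&w_4w_6w_7&(w_7,0)&(17,10)\\
yw_7^2&w_4w_7^2&(0,v_2v_3^2)&(18,10)
\end{array}
\]
For $i=4,6,7$, the class $c_i$ has highest term $w_i^2$, and its lowest term is the restriction of $w_i$ to both components. Multiply $y$ by all monomials in $c_4,c_6$, and multiply the other eight elements by all monomials in $c_4,c_6,c_7$. The highest terms of these products are exactly the monomials in $w_4,w_6,w_7$.

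On $SO(4)$, the $w_i$ restrict to the regular sequence $v_4+v_2^2$, $v_2v_4+v_3^2$, $v_3v_4$. The quotient by this sequence has basis $1,v_2,v_3,v_2^2,v_2v_3,v_3^2,v_2v_3^2$. So the products from seven of the rows have lowest terms with independent second components. The products from the other two rows have lowest terms $(\mu,0)$, where $\mu$ runs once through the monomials in $w_4,w_6,w_7$. By Theorem \ref{basis} we have a basis, and the series follows.

Choose lifts of the $c_i$ and of the elements in the table, lifting $1$ to itself. Let $R'$ be the $\F[\rho,\tau]$-span of the resulting basis. By Remark \ref{cone} with $e=4$,
\[
R'=\F[c_4,c_6,c_7]\oplus\bigoplus_{2q>p}H^{p,q}(B_{C_2}G_2).
\]
So $R'$ is a subring. It maps isomorphically to $R_{G_2}$, which gives the algebra structure.
\end{proof}

\end{document}
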